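\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{RECURRENT QUANTUM MARKOV CHAINS AND THEIR INVARIANT WEIGHT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider irreducible recurrent quantum Markov chains on an arbitrary
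von Neumann algebra. We prove that such a chain has, up to a constant
factor, at most one excessive normal semifinite weight, and that this
weight is invariant. This extends the uniqueness theorem of Derman and
Harris to the noncommutative setting, null recurrent case included. The
proof kills the chain at a rate adapted to the modular group, shows that
absorption is certain, and lets the rate go to zero. We also obtain a
ratio limit theorem for the killed potentials, and we show that the time
reversed chain is irreducible and recurrent.
\end{abstract}

\section{Introduction and Notation}

\subsection{Introduction}

This paper deals with the invariant measures of quantum Markov chains
when these measures have infinite mass. A basic theorem of classical
potential theory says that an irreducible recurrent chain has only one
invariant measure, up to a constant factor. It is due to Derman
\cite{derman} for countable state spaces and to Harris \cite{harris} for
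general ones, and uniqueness persists for every conservative ergodic
Markov operator (see \cite{foguel}). For quantum chains uniqueness is
well known when there is an invariant state. In the null recurrent case
the question has, to our knowledge, remained open, even on the algebra of
all operators on a Hilbert space. We answer it for every von Neumann
algebra. We first describe the setting and then the results.

\medskip

A quantum Markov chain is given by a normal, unital and completely
positive map $P$ on a von Neumann algebra $\M$. It is irreducible if no
projection $p\neq 0,1$ satisfies $Pp\le p$, and recurrent if no nonzero
$x\ge 0$ has a bounded potential $\sum_{n\ge 0}P^nx$. The place of
$\sigma$-finite measures is taken by normal semifinite weights. Such a
weight $\varphi$ is excessive if $\varphi\circ P\le\varphi$. Our main
result, Theorem \ref{main}, is that {\it for an irreducible recurrent
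chain, any two nonzero excessive normal semifinite weights are
proportional, and they are invariant}. No relation between the two
weights or their domains is assumed. Neither do we assume detailed
balance, or that $P$ commutes with a modular group.

\medskip

The classical proof rests on the fact that the minimum of two excessive
measures is excessive, and it breaks down for weights. On ${\cal
B}(\ell^2)$ a normal semifinite weight is a closed, densely defined,
positive quadratic form. By a theorem of von Neumann (see
\cite{fillmore}), two faithful ones may have no common minorant except
$0$, and their domains may meet only at $0$. Moreover two such forms may
agree wherever both are finite and still be different, as the Dirichlet
and Neumann forms of an interval do. The theorem says that recurrence
rules out all three phenomena.

\medskip

We work instead with the chain killed at a small rate. From an excessive
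weight $\varphi$ we build a positive element $K$ of finite weight such
that killing by $\kappa K$ leaves $\varphi$ excessive. The killing term
does not commute with the dynamics, so it disturbs the chain, and it is
not clear beforehand that recurrence forces absorption. This is shown in
Theorem \ref{absorption}. When $\kappa\to 0$ the normalized potentials of
the killed chain become harmonic. From this we deduce in Proposition
\ref{dominated} that an excessive weight dominated by $\varphi$ is a
multiple of $\varphi$ on the domain of $\varphi$. Proposition \ref{onto},
applied to $2\times 2$ matrices over $\M$, shows that the sum of two
excessive weights is semifinite, and so reduces the general case to the
dominated one.

\medskip

In Theorem \ref{ratio} we show that the normalized potential of $x$
converges strongly to $\varphi(x)/\varphi(K)$. Corollary \ref{reversed}
says that irreducibility and recurrence pass to the time reversed chain,
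and Corollary \ref{semigroup} gives uniqueness in continuous time. We do
not address existence, which already fails for nonsingular
transformations of an interval \cite{ornstein}.

\medskip

For invariant states of irreducible quantum chains we refer to
\cite{evans} in finite dimension, and to \cite{albeverio},
\cite{frigerio}, \cite{carbone} in general. Potentials, recurrence and
transience were introduced for quantum Markov semigroups by Fagnola and
Rebolledo \cite{fagnola}. They were developed further in \cite{umanita}
and, on general von Neumann algebras, by G\"artner and K\"ummerer
\cite{gartner}. The harmonic elements of null recurrent chains are
studied in \cite{girotti}. The elementary facts of section
\ref{markov} belong to this circle of ideas.

\medskip

Several of our tools have classical ancestors. The study of a recurrent
chain through its killed potentials follows Neveu \cite{neveu}. The
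comparison of two dynamics in Theorem \ref{absorption} is modelled on
Pearson's proof of the Kato--Rosenblum theorem \cite{pearson}; for the
certain return of a monitored unitary evolution see \cite{grunbaum}.
Proposition \ref{estimates} is an estimate of the kind used for smooth
perturbations \cite{kato}. Pairing an invariant element with weak limits
of averaged iterates is used, under a finite trace condition, in
\cite{hebisch}. The passage to $2\times 2$ matrices is Connes' device
\cite{connes}.

\subsection{Weights}

We collect the facts about weights that will be used; see
\cite{haagerup}, \cite{pedersen} and Chapters VII and VIII of
\cite{takesaki}. For a weight $\varphi:\M_+\to[0,\infty]$ we put
$$
\nn=\{x\in\M:\varphi(x^*x)<\infty\},\qquad
\mm=\hbox{span}\{b^*a: a,b\in\nn\}.
$$
The set $\nn$ is a left ideal, $\mm_+=\{x\ge 0:\varphi(x)<\infty\}$, and
$\varphi$ extends linearly to $\mm$. The weight is semifinite if $\nn$ is
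$\sigma$-weakly dense, and faithful if it vanishes on $\M_+$ only at $0$.

\medskip

\noindent (W1) A normal weight is a sum of normal positive functionals.
Hence $\varphi$ on $\M_+$, and $x\mapsto\varphi(x^*x)$ on $\M$, are
$\sigma$-weakly lower semicontinuous. Also $\varphi$ commutes with
integrals of $\sigma$-weakly continuous $\M_+$-valued functions of a real
variable.

\medskip

Assume now that $\varphi$ is normal, semifinite and faithful. We let $\M$
act on the associated Hilbert space $H$, with commutant $\M'$. The
canonical map $\Lambda:\nn\to H$ has dense range and satisfies
$\la\Lambda(a),\Lambda(b)\ra=\varphi(b^*a)$ and
$\Lambda(ya)=y\Lambda(a)$. We write $J$ for the modular conjugation and
$(\sigma_t)$ for the modular group, so $J\M J=\M'$ and
$\varphi\circ\sigma_t=\varphi$.

\medskip

\noindent (W2) The graph of $\Lambda$ is closed for the product of the
$\sigma$-weak and the weak topologies.

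\medskip

\noindent (W3) For $a,x\in\nn$ we have $xJ\Lambda(a)=JaJ\Lambda(x)$. If
$a\in\M$ and $t\mapsto\sigma_t(a)$ extends holomorphically to the strip
$|{\rm Im}\,z|<1$, then $\nn a\subseteq\nn$ and
$\Lambda(xa)=J\sigma_{i/2}(a)^*J\Lambda(x)$ for $x\in\nn$.

\medskip

\noindent (W4) The formula
$\psi_h(b^*a)=\la h\Lambda(a),\Lambda(b)\ra$ gives an order preserving
bijection $h\mapsto\psi_h$ from $\{h\in\M':0\le h\le 1\}$ onto the set of
linear functionals $\psi$ on $\mm$ with $0\le\psi\le\varphi$ on $\mm_+$.

\medskip

\noindent (W5) If $\varphi_1,\varphi_2$ are normal, semifinite and
faithful, so is the weight $x\mapsto\varphi_1(x_{11})+\varphi_2(x_{22})$
on $M_2(\M)$. Its modular group acts on the two diagonal entries by the
modular groups $\sigma^1,\sigma^2$ of $\varphi_1,\varphi_2$
(see \cite{connes}).

\section{Markov Operators}
\label{markov}

A {\it Markov operator} is a normal, unital and completely positive map
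$P:\M\to\M$. It satisfies the Schwarz inequality $(Px)^*Px\le P(x^*x)$.
An element $h$ is {\it harmonic} if $Ph=h$, and a self-adjoint $h$ is
{\it superharmonic} if $Ph\le h$. The space of harmonic elements is
denoted by $\N$.

\begin{definition}
$P$ is irreducible if $0$ and $1$ are its only superharmonic projections.
It is recurrent if $x=0$ is the only element of $\M_+$ with
$\sup_N\|\sum_{n\le N}P^nx\|<\infty$. A weight $\varphi$ is excessive if
$\varphi(Px)\le\varphi(x)$ for all $x\in\M_+$, and invariant if equality
always holds.
\end{definition}

\begin{lemma}
\label{liouville}
(i) If $P$ is recurrent, every superharmonic element is harmonic.

\noindent (ii) $P$ is irreducible and recurrent if and only if every
superharmonic element is a scalar.
\end{lemma}

\begin{proof}
(i) If $x=h-Ph\ge 0$, then $\sum_{n\le N}P^nx=h-P^{N+1}h$ is bounded.
Hence $x=0$.

\medskip

(ii) Let $P$ be irreducible and recurrent, and let $h$ be superharmonic.
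By (i) it is harmonic. By the Schwarz inequality $-h^2$ is superharmonic,
so $P(h^2)=h^2=(Ph)^2$. Thus $h$ lies in the multiplicative domain of $P$
(see \cite{choi}), and all its powers are harmonic. By normality its
spectral projections are harmonic, so $h$ is a scalar.

Conversely, the condition clearly implies irreducibility. If $x\ge 0$ has
a bounded potential $h$, then $h-Ph=x$. So $h$ is a scalar and $x=0$.
\end{proof}

\begin{lemma}
\label{faithful}
Let $P$ be irreducible and let $\varphi\neq 0$ be an excessive normal
semifinite weight. Then $\varphi$ is faithful, and $\mm_+$ contains an
injective element.
\end{lemma}

\begin{proof}
Let $\theta\neq 0$ be a normal weight with $\theta\circ P\le 2\theta$,
and let $q$ be the largest projection with $\theta(q)=0$. From
$\theta(Pq)=0$ we get $Pq=q(Pq)q\le q$. Hence $q=0$ and $\theta$ is
faithful. This applies to $\varphi$, and to the state
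$\theta=\sum_{n\ge 1}2^{-n}\omega\circ P^n$, where $\omega$ is any normal
state. By semifiniteness there are $a_n\in\mm_+$ with $a_n\le 1$ and
$\theta(a_n)\to 1$. The element $\sum_n 2^{-n}a_n/(1+\varphi(a_n))$
belongs to $\mm_+$, and its support $s$ satisfies $\theta(s)=1$. So
$s=1$.
\end{proof}

\section{The Killed Chain and its Potential}
\label{killed}

In this section and the next one, $P$ is a Markov operator, not
necessarily irreducible. We fix an excessive weight $\varphi$ which is
normal, semifinite and faithful, and an injective element $k\in\mm_+$.

\subsection{The Killing Rate}

Left multiplication by a positive element is a positive operator on $H$,
but right multiplication need not even be bounded. We correct this by
averaging along the modular group. Put
\begin{equation}
\label{defK}
f(t)=\frac{1}{\pi(1+t^2)},\qquad K=\int_\RR\sigma_t(k)f(t)\,dt .
\end{equation}
Then $K$ is positive and injective, and $\varphi(K)=\varphi(k)<\infty$.
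We shall use the notation
$$
D=K^{1/2},\quad D'=JDJ,\quad \zeta=\Lambda(D),\quad \xi_0=J\zeta,\quad
\rho(x)=\la x\xi_0,\xi_0\ra .
$$
From (W3) we have
\begin{equation}
\label{xi0}
x\xi_0=D'\Lambda(x)\quad\hbox{for } x\in\nn .
\end{equation}

\begin{lemma}
\label{rate}
There exists $C\in\M'$, with $\|C\|\le 4/3$ and $\re C\ge 4/9$, such that
\begin{equation}
\label{right}
\Lambda(xK)=D'CD'\Lambda(x)\ \hbox{ for } x\in\nn,\qquad
\Lambda(yK)=D'Cy\xi_0\ \hbox{ for } y\in\M .
\end{equation}
Moreover $\re\la C\xi_0,\xi_0\ra=\varphi(K)$, and both $\xi_0$ and
$\zeta$ are cyclic and separating for $\M$.
\end{lemma}

\begin{proof}
The function $\sigma_z(K)=\int\sigma_t(k)f(t-z)\,dt$ is holomorphic for
$|{\rm Im}\,z|<1$. Put $g(t)=f(t+i/2)$ and
$B=\sigma_{i/2}(K)^*=\int\sigma_t(k)g(t)\,dt$. Since
$1/g(t)=\pi(t^2+3/4+it)$, we have
$$
|g|\le\frac43f,\qquad
\frac{\re g(t)}{f(t)}=\frac{(t^2+3/4)(t^2+1)}{(t^2+1/4)(t^2+9/4)}
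\ge\frac49 .
$$
By the Cauchy--Schwarz inequality,
$|\la B\xi,\eta\ra|\le\frac43\|D\xi\|\,\|D\eta\|$. Hence $B=DC_0D$ for
some $C_0\in\M$ with $\|C_0\|\le 4/3$ and $\re C_0\ge 4/9$. We take
$C=JC_0J$. The first formula in (\ref{right}) follows from (W3). By
(\ref{xi0}) it gives the second one for $y\in\nn$. As
$\Lambda(yK)=y\Lambda(K)$, both sides are $\sigma$-weakly continuous in
$y$, so the formula holds on $\M$. From $\int g=1$ we get
$$
\re\la C\xi_0,\xi_0\ra=\re\la C_0\zeta,\zeta\ra=\varphi(\re B)
=\varphi(k)=\varphi(K).
$$

Since $D'$ has dense range, (\ref{xi0}) shows that $\xi_0$ is cyclic. If
$y\xi_0=0$, then $\Lambda(yK)=0$ by (\ref{right}), so $yK=0$ and $y=0$.
Thus $\xi_0$ is separating. The same properties follow for
$\zeta=J\xi_0$.
\end{proof}

In particular $\rho$ is a faithful normal positive functional.

\subsection{Estimates for the Resolvent}

We let the chain jump at the times of a Poisson process and we kill it by
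$\kappa K$, where $\kappa\ge 0$. The generator is the bounded map
$$
L_\kappa x=Px-x-\kappa(Kx+xK).
$$
By the Lie product formula, $e^{tL_\kappa}$ is a norm limit of products
of maps of the forms $e^{s(P-1)}$ and $x\mapsto e^{-sK}xe^{-sK}$, with
$s\ge 0$. These maps are completely positive contractions. They do not
increase $\varphi$: for the second kind this is because (\ref{right}) and
(W2) give $\Lambda(xe^{-sK})=e^{-sD'CD'}\Lambda(x)$, and
$\re D'CD'\ge 0$. Therefore, for $\varepsilon>0$, the resolvent
$$
R=R_{\varepsilon,\kappa}=(\varepsilon-L_\kappa)^{-1}
=\int_0^\infty e^{-\varepsilon t}e^{tL_\kappa}\,dt
$$
is completely positive, and by (W1) it satisfies
$\varphi(\varepsilon Rx)\le\varphi(x)$ on $\M_+$. From
$L_\kappa 1=-2\kappa K$ we find
\begin{equation}
\label{mass}
\varepsilon R1+2\kappa RK=1 .
\end{equation}

By the Schwarz inequality, $T\Lambda(x)=\Lambda(Px)$ defines a
contraction $T$ on $H$. Put $A=K+D'CD'$. Then
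$\Lambda(L_\kappa x)=-(1-T+\kappa A)\Lambda(x)$ for $x\in\nn$, and the
operator $1-T+\kappa A$ has nonnegative real part. Summing the
exponential series and integrating, we obtain from (W2) that
$R\nn\subseteq\nn$ and
\begin{equation}
\label{hilbert}
\Lambda(Rx)=(\varepsilon+1-T+\kappa A)^{-1}\Lambda(x)
\quad\hbox{for } x\in\nn .
\end{equation}

The bounds in the next result do not depend on $\varepsilon$ or $\kappa$.
We say that $h\in\M'$ is {\it excessive} if $0\le h\le 1$ and
$\psi_h\circ P\le\psi_h$ on $\mm_+$.

\begin{proposition}
\label{estimates}
Let $\varepsilon,\kappa>0$.

\medskip

\noindent (i) If $a\in\M$ and $z=2\kappa R(DaD)$, then
\begin{equation}
\label{energy}
\|\Lambda(Dz)\|^2+\re\la Cz\xi_0,z\xi_0\ra
\le 2\re\la a\zeta,\Lambda(Dz)\ra .
\end{equation}
In particular $\|\Lambda(Dz)\|\le 2\|a\zeta\|$.

\medskip

\noindent (ii) There is an operator $G_{\varepsilon,\kappa}$ on $H$, of
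norm at most $3$, such that
$$
\kappa R(yK)\,\xi_0=G_{\varepsilon,\kappa}\,y\xi_0
\quad\hbox{for all } y\in\M .
$$

\noindent (iii) If $x\in\mm_+$, $z=2\kappa Rx$ and $h\in\M'$ is
excessive, then
$$
\re\la h\Lambda(Dz),\zeta\ra\le\psi_h(x)\qquad\hbox{and}\qquad
\rho(z)\le\frac94\varphi(x).
$$
\end{proposition}

\begin{proof}
Suppose $(\varepsilon+1-T+\kappa A)\xi=\kappa\eta$. Taking the scalar
product with $\xi$ and using $\|T\|\le 1$, we get
\begin{equation}
\label{basic}
\|D\xi\|^2+\re\la CD'\xi,D'\xi\ra\le\re\la\eta,\xi\ra .
\end{equation}

(i) By (\ref{hilbert}) we may take $\xi=\Lambda(z)$ and $\eta=2Da\zeta$.
Then $D\xi=\Lambda(Dz)$ and $D'\xi=z\xi_0$, which gives (\ref{energy}).

\medskip

(ii) For $\eta=D'v$, inequality (\ref{basic}) gives
$\|D'\xi\|\le\frac94\|v\|$. Hence
$$
G_{\varepsilon,\kappa}=\kappa D'(\varepsilon+1-T+\kappa A)^{-1}D'C
$$
has norm at most $\frac94\cdot\frac43=3$. The required formula follows
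from (\ref{xi0}), (\ref{hilbert}) and (\ref{right}).

\medskip

(iii) The element $z$ belongs to $\mm_+$ and satisfies
\begin{equation}
\label{poisson}
\varepsilon z+(z-Pz)+\kappa(Kz+zK)=2\kappa x .
\end{equation}
All terms lie in $\mm$, because $Kz=D\cdot Dz$. Applying $\psi_h$ we
obtain $\re\psi_h(Kz)\le\psi_h(x)$, which is the first inequality. On the
other hand, (\ref{right}) and (\ref{xi0}) give
\begin{equation}
\label{positive}
\re\varphi(zK)=\re\la\Lambda(z^{1/2}K),\Lambda(z^{1/2})\ra
=\re\la Cz^{1/2}\xi_0,z^{1/2}\xi_0\ra\ge\frac49\rho(z).
\end{equation}
So the second inequality follows from the first one with $h=1$.
\end{proof}

\subsection{Absorption is Certain}

Let $\kappa>0$. By (\ref{mass}), if $0\le x\le K$ then
$R_{\varepsilon,\kappa}x$ increases, as $\varepsilon\downarrow 0$, to a
bounded element
$$
U_\kappa x=\int_0^\infty e^{tL_\kappa}x\,dt .
$$
These $x$ span the space $D\M D$, so the potential $U_\kappa$ is defined
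on it. The element $2\kappa U_\kappa K$ represents the probability of
being killed.

\begin{theorem}
\label{absorption}
If $P$ is recurrent, then $2\kappa U_\kappa K=1$ for every $\kappa>0$.
\end{theorem}

\begin{proof}
Fix $\kappa$ and write $R_\varepsilon=R_{\varepsilon,\kappa}$. By
(\ref{mass}), $m(\varepsilon)=\rho(\varepsilon R_\varepsilon 1)$
decreases to some $m_0\ge 0$ as $\varepsilon\downarrow 0$. Since $\rho$
is faithful, it suffices to prove $m_0=0$.

\medskip

We compare $L_\kappa$ with the map $L^\flat x=Px-x-\kappa Kx$, in which
the killing acts on one side only. By the product formula $e^{tL^\flat}$
is a contraction. For $\delta>0$ put
$$
S_\delta=(\delta-L^\flat)^{-1},\qquad \Omega_\delta=\delta S_\delta 1,
\qquad Y_\delta=1-\Omega_\delta=\kappa S_\delta K .
$$
We have $\|\Omega_\delta\|\le 1$ and
$\|L^\flat\Omega_\delta\|\le 2\delta$. So any $\sigma$-weak cluster point
$\Omega$ of $\Omega_\delta$, as $\delta\to 0$, satisfies
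$P\Omega=(1+\kappa K)\Omega$. The Schwarz inequality gives
$$
P(\Omega^*\Omega)\ge\Omega^*(1+\kappa K)^2\Omega
\ge\Omega^*\Omega+2\kappa\,\Omega^*K\Omega .
$$
Thus $-\Omega^*\Omega$ is superharmonic. By Lemma \ref{liouville} (i) it
is harmonic, so $\Omega^*K\Omega=0$. As $K$ is injective, $\Omega=0$.
Therefore
\begin{equation}
\label{omega}
\Omega_\delta\to 0\quad\sigma\hbox{-weakly as }\delta\to 0 .
\end{equation}

Now let $0<\varepsilon<\delta$. From
$(\delta-L^\flat)Y_\delta=\kappa K$ we get
$$
(\varepsilon-L_\kappa)Y_\delta
=(\varepsilon-\delta)Y_\delta+\kappa K+\kappa Y_\delta K
=(\varepsilon-\delta)Y_\delta+2\kappa K-\kappa\,\Omega_\delta K .
$$
Applying $R_\varepsilon$ and using (\ref{mass}), we find
$$
\varepsilon R_\varepsilon 1=\Omega_\delta
-\kappa R_\varepsilon(\Omega_\delta K)
-(\delta-\varepsilon)R_\varepsilon Y_\delta .
$$
Hence, by Proposition \ref{estimates} (ii),
\begin{equation}
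\label{comparison}
m(\varepsilon)=\la\Omega_\delta\xi_0,\,
\xi_0-G_{\varepsilon,\kappa}^*\xi_0\ra
-(\delta-\varepsilon)\kappa\,\rho(R_\varepsilon S_\delta K).
\end{equation}

Let us estimate the last term. On $M_2(\M)$ let $P$ act entrywise, and
kill by $\kappa\diag(K,0)$. The resolvent of this generator is a positive
map, again by the product formula. Applying it to the matrix whose four
entries are $K$, we obtain
$$
\begin{pmatrix}R_\delta K& S_\delta K\\
(S_\delta K)^*& R_{\delta,0}K\end{pmatrix}\ge 0 .
$$
Since $\rho\circ R_\varepsilon$ is a positive functional, it follows that
$$
|\rho(R_\varepsilon S_\delta K)|^2\le
\rho(R_\varepsilon R_\delta K)\;\rho(R_\varepsilon R_{\delta,0}K).
$$
For the first factor, the resolvent equation and (\ref{mass}) give
$$
(\delta-\varepsilon)\kappa\,\rho(R_\varepsilon R_\delta K)
=\kappa\,\rho(R_\varepsilon K-R_\delta K)
=\frac12\big(m(\delta)-m(\varepsilon)\big).
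$$
For the second one, Proposition \ref{estimates} (iii) gives
$$
(\delta-\varepsilon)\kappa\,\rho(R_\varepsilon R_{\delta,0}K)
\le\frac98\varphi(\delta R_{\delta,0}K)\le\frac98\varphi(K).
$$
Choose a sequence $\varepsilon\to 0$ along which the bounded vectors
$G_{\varepsilon,\kappa}^*\xi_0$ converge weakly, say to $\eta$. This
vector does not depend on $\delta$. From (\ref{comparison}) we get, for
every $\delta>0$,
$$
m_0\le|\la\Omega_\delta\xi_0,\xi_0-\eta\ra|
+\big(\varphi(K)(m(\delta)-m_0)\big)^{1/2}.
$$
Letting $\delta\to 0$ and using (\ref{omega}), we conclude $m_0=0$.
\end{proof}

\section{Potential with Vanishing Killing}
\label{vanishing}

We keep the notation of section \ref{killed} and we assume that $P$ is
recurrent.

\subsection{The Limit Map}

Let $\kappa_j>0$ be a sequence tending to $0$. By Theorem
\ref{absorption} we can choose $0<\varepsilon_j\le 1/j$ such that, with
$R_j=R_{\varepsilon_j,\kappa_j}$, the element $w_j=\varepsilon_jR_j1$
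satisfies $\rho(w_j)\le 1/j$. Since $0\le w_j\le 1$ and $\rho$ is
faithful, $w_j\to 0$ $\sigma$-strongly. Put $Z_j=2\kappa_jR_j$. From
(\ref{mass}) we have
$$
0\le Z_jx\le Z_jK=1-w_j\quad\hbox{for } 0\le x\le K .
$$
We fix a free ultrafilter on $\NN$, and all limits in $j$ are taken along
it. The $\sigma$-weak limit
$$
Zx=\lim_jZ_jx,\qquad x\in D\M D,
$$
defines a positive linear map, which preserves adjoints and satisfies
$ZK=1$. Equation (\ref{poisson}) shows that $\|Z_jx-PZ_jx\|\to 0$, so
$Zx$ is harmonic. By Proposition \ref{estimates} (i) the vectors
$\Lambda(DZ_jx)$ are bounded, and (W2) identifies their weak limit. We
summarize these facts.

\begin{lemma}
\label{limit}
The map $Z$ takes $D\M D$ into $\N$, and $ZK=1$. For every $x\in D\M D$
we have $DZx\in\nn$, and $\Lambda(DZ_jx)\to\Lambda(DZx)$ weakly.
\end{lemma}

\subsection{Dominated Weights}

\begin{proposition}
\label{dominated}
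Assume that $P$ is irreducible and recurrent. Then every excessive
$h\in\M'$ is a scalar, and $Zx=\varphi(x)/\varphi(K)$ for $x\in D\M D$.
\end{proposition}

\begin{proof}
By Lemma \ref{liouville}, $Zx$ is a scalar $c(x)$. Let $0\le x\le K$.
Proposition \ref{estimates} (iii) gives
$\re\la h\Lambda(DZ_jx),\zeta\ra\le\psi_h(x)$. By Lemma \ref{limit} we
may pass to the limit, and since $\la h\zeta,\zeta\ra=\psi_h(K)$ we get
$$
c(x)\,\psi_h(K)\le\psi_h(x).
$$
The same inequality holds for $K-x$. As $c(K)=1$, the sum of the two is
an equality, so each of them is. By linearity
$\psi_h(x)=c(x)\psi_h(K)$ on $D\M D$. The choice $h=1$ gives
$c(x)=\varphi(x)/\varphi(K)$. For general $h$, taking $x=Da^*aD$ we
obtain
$$
\la ha\zeta,a\zeta\ra=\frac{\psi_h(K)}{\varphi(K)}\,\|a\zeta\|^2
\quad\hbox{for all } a\in\M .
$$
Since $\zeta$ is cyclic, $h$ is a scalar.
\end{proof}

\subsection{Harmonic Elements are Limits of Potentials}

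Here $P$ need not be irreducible.

\begin{proposition}
\label{onto}
Assume that $P$ is recurrent and that $\N$ has finite dimension. Then $Z$
maps $D\M D$ onto $\N$. Consequently $\varphi(n^*Kn)<\infty$ for every
$n\in\N$.
\end{proposition}

\begin{proof}
The range $\N_0$ of $Z$ is a subspace of $\N$, stable under adjoints. Let
$G$ be the weak operator limit of $G_{\varepsilon_j,\kappa_j}$. If
$y\in D\M$, then $yK\in D\M D$, and Proposition \ref{estimates} (ii)
gives $2Gy\xi_0=Z(yK)\xi_0$. The space $D\M\xi_0$ is dense in $H$, and
$\N_0\xi_0$ is closed because it has finite dimension. Hence
$GH\subseteq\N_0\xi_0$.

\medskip

Take a self-adjoint $n\in\N$ and write $Gn\xi_0=n_0\xi_0$ with
$n_0\in\N_0$. Since $n$ is harmonic,
$(\varepsilon-L_\kappa)n=\varepsilon n+\kappa(nK+Kn)$. Therefore
\begin{equation}
\label{decomposition}
n=\varepsilon_jR_jn+y_j+y_j^*,\quad\hbox{where } y_j=\kappa_jR_j(nK).
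\end{equation}
The first term lies between $-\|n\|w_j$ and $\|n\|w_j$, so it tends
$\sigma$-weakly to $0$. We have no bound for $\|y_j\|$, but Proposition
\ref{estimates} (ii) shows that $y_j\xi_0\to n_0\xi_0$ weakly. For
$b\in\M'$ this also gives
$$
\la y_j^*\xi_0,b\xi_0\ra=\la b^*\xi_0,y_j\xi_0\ra\longrightarrow
\la b^*\xi_0,n_0\xi_0\ra=\la n_0^*\xi_0,b\xi_0\ra .
$$
From (\ref{decomposition}) we deduce that $(n-n_0-n_0^*)\xi_0$ is
orthogonal to $\M'\xi_0$. As $\xi_0$ is separating,
$n=n_0+n_0^*\in\N_0$. Thus $\N_0=\N$. By Lemma \ref{limit} we get
$Dn\in\nn$ for all $n\in\N$, which is the last assertion.
\end{proof}

\section{The Invariant Weight}

\subsection{Uniqueness}

\begin{theorem}
\label{main}
Let $P$ be an irreducible recurrent Markov operator on a von Neumann
algebra $\M$. Let $\varphi_1,\varphi_2$ be nonzero normal semifinite
weights with $\varphi_i\circ P\le\varphi_i$. Then
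$\varphi_1=\theta\varphi_2$ on $\M_+$ for some $\theta\in(0,\infty)$.
Moreover these weights are faithful and invariant.
\end{theorem}

\begin{proof}
By Lemma \ref{faithful} both weights are faithful, and there are
injective $k_i\ge 0$ with $\varphi_i(k_i)<\infty$.

\medskip

We first show that $\varphi_1+\varphi_2$ is semifinite. Let $P$ act
entrywise on $M_2(\M)$. This Markov operator is recurrent, because the
diagonal entries of a positive matrix with bounded potential must vanish.
By Lemma \ref{liouville} its harmonic elements are the matrices with
scalar entries. The weight described in (W5) is excessive. If we take
$k=\diag(k_1,k_2)$, the element defined in (\ref{defK}) is
$K=\diag(K_1,K_2)$, with $K_i=\int\sigma^i_t(k_i)f(t)\,dt$. We apply
Proposition \ref{onto} to the matrix unit $n=e_{12}$. Since
$n^*Kn=\diag(0,K_1)$, we obtain
\begin{equation}
\label{cross}
\int_\RR\varphi_2(\sigma^1_t(k_1))f(t)\,dt=\varphi_2(K_1)<\infty .
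\end{equation}
So $\varphi=\varphi_1+\varphi_2$ is finite on $K_1$. The spectral
projections of $K_1$ for the intervals $(1/j,\infty)$ then have finite
weight and increase to $1$. Hence $\varphi$ is semifinite.

\medskip

The weight $\varphi$ is also normal, faithful and excessive. By (W4) the
restriction of $\varphi_1$ to the domain $\mm$ of $\varphi$ is of the
form $\psi_h$, and $h$ is excessive. By Proposition \ref{dominated}, $h$
is a scalar. It lies in $(0,1)$ because $\varphi_1$ and $\varphi_2$ are
faithful. With $\theta=h/(1-h)$ we get
\begin{equation}
\label{common}
\varphi_1(x)=\theta\varphi_2(x)\quad
\hbox{whenever } x\ge 0 \hbox{ and both sides are finite.}
\end{equation}

Let us see that the two weights are finite on the same elements. Take
$x\ge 0$ with $\varphi_1(x)<\infty$. Relation (\ref{cross}) holds with
$k_1+x$ in place of $k_1$, so $\varphi_2(\sigma^1_t(x))<\infty$ for
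almost every $t$. For these $t$, (\ref{common}) gives
$$
\theta\varphi_2(\sigma^1_t(x))=\varphi_1(\sigma^1_t(x))=\varphi_1(x).
$$
Letting $t\to 0$ through such values, lower semicontinuity yields
$\varphi_2(x)<\infty$. The roles of the two weights can be exchanged.
Together with (\ref{common}), this proves $\varphi_1=\theta\varphi_2$ on
$\M_+$.

\medskip

It remains to prove invariance. The weight $\varphi_1\circ P$ is nonzero,
normal, semifinite and excessive. By what has been shown,
$\varphi_1\circ P=\lambda\varphi_1$ with $0<\lambda\le 1$. We carry out
the construction of sections \ref{killed} and \ref{vanishing} for
$\varphi_1$. From (\ref{poisson}) with $x=K$, and (\ref{positive}), we
get
$$
(1-\lambda)\,\varphi_1(Z_jK)\le 2\kappa_j\,\varphi_1(K).
$$
The right side tends to $0$, and $Z_jK\to 1$. If $\lambda<1$, lower
semicontinuity would give $\varphi_1(1)=0$. Hence $\lambda=1$.
\end{proof}

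\begin{remark}
The theorem supplies a test for transience. If an irreducible chain has
two nonproportional nonzero excessive normal semifinite weights, or one
which is not invariant, then it has a nonzero bounded potential.
\end{remark}

\subsection{Ratio Limits and the Reversed Chain}

In this subsection $P$ is irreducible and recurrent, and $\varphi$ is a
nonzero invariant normal semifinite weight. The next result expresses
$\varphi$ in terms of the killed potentials.

\begin{theorem}
\label{ratio}
Let $K$ be given by (\ref{defK}). For every $x\in K^{1/2}\M K^{1/2}$,
$$
\lim_{\kappa\to 0}\ 2\kappa\int_0^\infty e^{tL_\kappa}x\,dt
=\frac{\varphi(x)}{\varphi(K)}\,1
$$
in the $\sigma$-strong topology.
\end{theorem}

\begin{proof}
We may assume $x=DaD$ with $0\le a\le 1$. Put $c=\varphi(x)/\varphi(K)$.
The sequence $(\kappa_j)$ and the ultrafilter in section \ref{vanishing}
are arbitrary. Also
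$$
0\le 2\kappa_jU_{\kappa_j}x-Z_jx\le 2\kappa_jU_{\kappa_j}K-Z_jK=w_j .
$$
So it suffices to show that $Z_jx\to c$ $\sigma$-strongly along the
ultrafilter.

\medskip

By Lemma \ref{limit} and Proposition \ref{dominated}, the pair
$(u_j,v_j)=(\Lambda(DZ_jx),(Z_jx)\xi_0)$ converges weakly to
$(c\zeta,c\xi_0)$. The quantity $q(u,v)=\|u\|^2+\re\la Cv,v\ra$ is the
square of an equivalent Hilbert norm on $H\oplus H$. From (\ref{energy})
and Lemma \ref{rate} we get
$$
\lim_jq(u_j,v_j)\le 2c\la a\zeta,\zeta\ra=2c^2\varphi(K)
=q(c\zeta,c\xi_0).
$$
Hence the convergence holds in norm, and $(Z_jx)\xi_0\to c\xi_0$. Since
the elements $Z_jx$ are bounded and $\xi_0$ is separating, the result
follows.
\end{proof}

By (W4), the relation $\psi_{P'h}=\psi_h\circ P$ defines a positive
linear map $P'$ on $\M'$. This is the time reversal of $P$ with respect
to $\varphi$. It is normal and completely positive; see \cite{accardi}
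for states and \cite{petz} for weights.

\begin{corollary}
\label{reversed}
The reversed chain $P'$ is an irreducible recurrent Markov operator.
\end{corollary}

\begin{proof}
The invariance of $\varphi$ means that $P'1=1$. Let $h$ be superharmonic
for $P'$. After adding a constant and multiplying by a positive one, we
have $0\le h\le 1$. Then $h$ is excessive, so it is a scalar by
Proposition \ref{dominated}. We conclude by Lemma \ref{liouville} (ii).
\end{proof}

\subsection{Semigroups and Channels}

Let $(P_t:t\ge 0)$ be a pointwise $\sigma$-weakly continuous semigroup of
Markov operators. It is irreducible if no projection $p\neq 0,1$
satisfies $P_tp\le p$ for all $t$. It is recurrent if no nonzero $x\ge 0$
has a bounded potential $\int_0^\infty P_tx\,dt$.

\begin{corollary}
\label{semigroup}
Let $(P_t)$ be irreducible and recurrent. Up to a constant factor, there
is at most one nonzero normal semifinite weight $\varphi$ with
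$\varphi\circ P_t\le\varphi$ for all $t$. It satisfies
$\varphi\circ P_t=\varphi$.
\end{corollary}

\begin{proof}
Put $P=\int_0^\infty e^{-t}P_t\,dt$. On $\M_+$ we have
$\sum_{n\ge 1}P^n=\int_0^\infty P_t\,dt$, so $P$ is recurrent. If $p$ is
a projection with $Pp\le p$, then $(1-p)(P_tp)(1-p)=0$ for all $t$, that
is $P_tp\le p$. So $P$ is irreducible. By (W1), $\varphi$ is excessive
for $P$, and Theorem \ref{main} gives uniqueness. It also gives
$\varphi\circ P=\varphi$ and $\varphi\circ P_t=\lambda_t\varphi$, where
$\lambda_t\le 1$ is nonincreasing in $t$. Then
$\int_0^\infty e^{-t}\lambda_t\,dt=1$, so $\lambda_t=1$ for all $t$.
\end{proof}

Finally let $\M={\cal B}(\ell^2)$ and $Px=\sum_iV_i^*xV_i$, with
$\sum_iV_i^*V_i=1$. The normal semifinite weights correspond to the
positive self-adjoint operators $W$, possibly unbounded (see
\cite{pedersen}). The weight of the rank one operator
$\la\,\cdot\,,v\ra v$ is $\|W^{1/2}v\|^2$, read as $+\infty$ outside the
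domain of $W^{1/2}$. Every positive operator is a sum of such rank one
operators, so Theorem \ref{main} takes the following form.

\begin{corollary}
\label{channel}
Let $P$ be irreducible and recurrent. Up to a constant factor, there is
at most one positive self-adjoint operator $W\neq 0$ such that
$$
\sum_i\|W^{1/2}V_i^*v\|^2\le\|W^{1/2}v\|^2
\quad\hbox{for all } v\in\ell^2 .
$$
It is injective, and equality holds for all $v$.
\end{corollary}

\noindent {\bf Example}. Consider a recurrent birth and death chain on
$\NN=\{0,1,\dots\}$, with probabilities $p_n+q_n=1$, all positive except
$q_0=0$. Let $(m_n)$ be its invariant measure. On the canonical basis put
$$
V_+e_n=\sqrt{p_n}\,e_{n+1},\qquad V_-e_n=\sqrt{q_n}\,e_{n-1},
$$
with $V_-e_0=0$, and let $Px=V_+^*xV_++V_-^*xV_-$. On the diagonal
entries of $x$ the map $P$ acts as the classical chain, so $P$ is
recurrent. A superharmonic projection is then harmonic, hence it commutes
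with the weighted shift $V_+$ and must be $0$ or $1$. Thus $P$ is
irreducible. The operator $W=\diag(m_n)$ gives an invariant weight.
Derman's theorem shows that its multiples are the only diagonal ones. By
Corollary \ref{channel} there are no others, even among forms whose
domain contains no basis vector.

\begin{remark}
On $\ell^\infty$ an irreducible recurrent chain always has an invariant
measure \cite{derman}. We do not know whether every irreducible recurrent
chain on ${\cal B}(\ell^2)$ has a nonzero invariant normal semifinite
weight.
\end{remark}

\end{document}
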